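\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Octonionic manifolds and homogeneous Clifford structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify locally, in every dimension, the manifolds with seven
anticommuting complex structures whose product is $\pm1$. In dimension
$8k$ each of them is locally a space of orbits in one fixed two-step
nilpotent group, and the germs are parametrized by an explicit variety of
Lie subalgebras. It follows that the geodesically complete ones are
aspherical, and that the compact ones of dimension eight are tori or Hopf
manifolds. We also show that the only manifolds on which a compact Lie group
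acts transitively, preserving four anticommuting complex structures, are
tori. No compatible metric is assumed.
\end{abstract}

\section{Introduction}

A \emph{Clifford structure} of rank $r$ on a connected manifold $M$ is a set
of integrable complex structures $I_1,\dots,I_r$ such that
\begin{equation}
I_aI_b+I_bI_a=-2\delta_{ab}\ . \label{cl}
\end{equation}
A hypercomplex structure is a Clifford structure of rank three with
$I_1I_2I_3=\pm1$. We call a Clifford structure of rank seven
\emph{octonionic} if
\begin{equation}
I_1I_2\cdots I_7=\pm1\ . \label{oct}
\end{equation}
The dimension of $M$ is then $8k$ for some $k$. The basic example is
$\mathbb{O}^k$, on which the $I_a$ act by left multiplication with the
imaginary units. An octonionic structure is \emph{flat} if it is locally
isomorphic to this one.

Complex structures have no local invariants, whereas hypercomplex structures
depend locally on arbitrary functions. Both occur on many compact homogeneous
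spaces \cite{wang,sstv,joy1}. Structures of higher rank were studied by Joyce
\cite{joy2} and by Barberis, Dotti and Miatello \cite{bdm}, whose examples on
nilpotent groups show that high rank does not force flatness. In physics, a
Clifford structure of rank $r$ provides $r$ additional supersymmetry
transformations for a one-dimensional sigma model \cite{cp,hull}. The case
$r=7$ underlies the OKT geometry of Gibbons, Papadopoulos and Stelle
\cite{gps}, which occurs on moduli spaces of black holes; see also \cite{fis}.
These works provide defining equations and examples. To our knowledge, two
basic questions have remained open: what are all the local solutions of
(\ref{cl}) and (\ref{oct}), and does the homogeneous construction of
\cite{sstv,joy1} have an analogue in rank greater than three?

Here we answer both questions. Let $N$ be the simply connected two-step
nilpotent group with Lie algebra $(\R^8\otimes\R^k)\oplus\Lambda^2\R^k$, and
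let $G=GL(k,\R)\ltimes N$. We prove that every octonionic manifold of
dimension $8k$ is locally the quotient of $N$ by a subgroup of $G$ of
dimension $k(k-1)/2$, and we determine when two such quotients are isomorphic
(Theorem \ref{main}). In particular the local moduli are finite-dimensional.
The answer to the second question is negative in every rank $r\geq4$
(Theorem \ref{hom}).

The form of the classification resembles that of special symplectic
connections by Cahen and Schwachh\"ofer \cite{cs}, who also divide a fixed
model by symmetries transverse to a distribution. Our quotients generalize the
twist construction of Joyce and Swann \cite{joy1,swann}, applied to flat
space, to non-Abelian groups. Reading off the torsion and curvature from a
family of integrable isotropic distributions is a standard device of twistor
theory.

Section two contains the algebra which we need, and section three introduces
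a canonical connection. The quotients of $N$ are constructed in section four,
and in section five we prove that there are no other local examples. Section
six treats complete and compact octonionic manifolds, and section seven the
homogeneous Clifford structures. In section eight we list what remains open.

\section{Clifford modules and complex structures}

Consider a Clifford structure of rank $r\geq2$, and let
$\epsilon_0,\dots,\epsilon_r$ be an orthonormal basis of $\R^{r+1}$. We set
\begin{equation}
I_{\epsilon_0\wedge\epsilon_a}=I_a\ ,\qquad
I_{\epsilon_a\wedge\epsilon_b}=I_aI_b\qquad(1\leq a<b\leq r)
\end{equation}
and extend linearly to $\Lambda^2\R^{r+1}$. These endomorphisms generate an
action of $Spin(r+1)$ on each tangent space. Conjugation by this group permutes
the endomorphisms $I_{u\wedge v}$, with $u,v$ orthonormal, in the same way as
the group permutes the oriented planes of $\R^{r+1}$. So they form a single
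conjugacy class $\mathcal Q$ of almost complex structures, and
$\mathcal Q=-\mathcal Q$.

\begin{lemma}\label{family}
Every element of $\mathcal Q$ is integrable.
\end{lemma}

To prove this, recall that two anticommuting complex structures $I,J$ are
parallel for a torsion-free connection \cite{obata}. Hence $aI+bJ+cIJ$ is
integrable for all constants with $a^2+b^2+c^2=1$. By induction on the number
of non-zero coordinates, $I_u=\sum_a u^aI_a$ is integrable for every unit
vector $u\in\R^r=\epsilon_0^\perp$. Any plane in $\R^{r+1}$ lies in the span of
$\epsilon_0$ and two orthonormal vectors $u,u'\in\R^r$. The corresponding
element of $\mathcal Q$ is a unit combination of $I_u$, $I_{u'}$ and
$I_uI_{u'}$, and so it is integrable.

\medskip

Now let the structure be octonionic. We fix the sign in (\ref{oct}); the other
sign is obtained by replacing $I_7$ with $-I_7$. The $I_a$ generate the algebra
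of endomorphisms of a Euclidean space $S=\R^8$, on which they act as skew
matrices $\gamma_a$. Therefore
\begin{equation}
TM=S\otimes E\ ,\qquad I_a=\gamma_a\otimes1\ ,
\end{equation}
where $E$ is a real vector bundle of rank $k$. The half-spin representation
maps $Spin(8)$ onto $SO(S)$. Thus the spaces of $(0,1)$-vectors of the elements
of $\mathcal Q$ are the spaces $L\otimes E$, where $L$ runs through one of the
two families of maximal isotropic subspaces of $S\otimes\C$. We denote this
family by $\mathcal L$. Every isotropic subspace of dimension at most three is
contained in a member of $\mathcal L$.

\begin{lemma}\label{iso}
A bilinear form on $S$ whose complexification vanishes on every isotropic
subspace is a multiple of the inner product. A trilinear form with this
property is equal to
\begin{equation}
\lambda(s_1)\la s_2,s_3\ra+\mu(s_2)\la s_1,s_3\ra+\nu(s_3)\la s_1,s_2\ra
\label{trace}
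\end{equation}
for unique $\lambda,\mu,\nu\in S^*$.
\end{lemma}

Indeed, for $n=2,3$ the complex $n$-linear forms with this property make up an
$SO(8,\C)$-module which contains the stated ones. We have to show that it
contains no non-zero traceless tensor. By Weyl's decomposition \cite{weyl}, the
highest weights of the traceless tensors of rank $n$ are partitions of $n$.
Write $S\otimes\C=W_+\oplus W_-$, where $W_\pm$ are the isotropic subspaces
spanned by the vectors of positive and of negative weight. A non-zero tensor
whose weight is a partition of $n$ lies in $W_+^{\otimes n}$, and so it does
not vanish on $W_-$. Hence our module has no traceless highest weight vector.
For uniqueness, evaluate (\ref{trace}) with $s_2=s_3$ a unit vector orthogonal
to $s_1$. This gives $\lambda(s_1)$, and $\mu$ and $\nu$ are found in the same
way.

\medskip

We shall use throughout the skew bilinear map
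\begin{equation}
\star:\ (S\otimes E)\times(S\otimes E)\to\Lambda^2E\ ,\qquad
(s\otimes e)\star(s'\otimes e')=\la s,s'\ra\,e\wedge e'\ .
\end{equation}
Its values span $\Lambda^2E$, and it vanishes on $L\otimes E$ for every
isotropic $L$.

\section{The canonical connection}

The connections on $TM$ which preserve the $I_a$ are those induced by
connections on $E$. Choose one, and let $T$ be its torsion. For
$L\in\mathcal L$ the distribution $L\otimes E$ is parallel, and it is involutive
by Lemma \ref{family}. Hence
\begin{equation}
T(L\otimes E,L\otimes E)\subset L\otimes E\ .
\end{equation}
For $e,e'\in E_x$ and $\phi\in E_x^*$, the trilinear form
$\la(1\otimes\phi)T(s_1\otimes e,s_2\otimes e'),s_3\ra$ therefore vanishes on
each $L$, and so on every isotropic subspace. Lemma \ref{iso} gives
\begin{equation}
T(s\otimes e,s'\otimes e')=s'\otimes\Gamma(s\otimes e)e'
+s\otimes\Gamma'(s'\otimes e')e+\la s,s'\ra\,t(e,e')
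\end{equation}
for unique $\mathrm{End}(E)$-valued one-forms $\Gamma,\Gamma'$ and a unique
bilinear map $t:E\times E\to TM$. Since $T$ is skew, uniqueness implies that
$\Gamma'=-\Gamma$ and that $t$ is skew. If we subtract $\Gamma$ from the
connection, we obtain a connection $\nabla$ with torsion
\begin{equation}
T(X,Y)=t(X\star Y)\ ,\qquad t:\Lambda^2E\to TM\ . \label{tor}
\end{equation}
By uniqueness again, no other connection on $E$ has torsion of this form. We
call $\nabla$ the \emph{canonical connection}. Conversely, suppose that
$TM=S\otimes E$ and that a connection on $E$ satisfies (\ref{tor}). Its torsion
vanishes on each parallel distribution $L\otimes E$, so these are involutive
and the $\gamma_a\otimes1$ are integrable.

Next we find the curvature $R$ of $\nabla$. The first Bianchi identity is
\begin{equation}
\sum_{\rm cyclic}R(X_1,X_2)X_3=\sum_{\rm cyclic}
\Big((\nabla_{X_1}t)(X_2\star X_3)+T\big(t(X_1\star X_2),X_3\big)\Big)\ .
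\end{equation}
Take $X_i=s_i\otimes e_i$, where $s_1,s_2,s_3$ are a basis of an isotropic
subspace. The right-hand side vanishes, and the coefficient of $s_3$ on the
left-hand side is $R(X_1,X_2)e_3$. Every isotropic plane lies in an isotropic
subspace of dimension three. Thus $R(s_1\otimes e_1,s_2\otimes e_2)=0$ whenever
$s_1,s_2$ span an isotropic plane, and by continuity whenever they span an
isotropic line. Lemma \ref{iso} now shows that
\begin{equation}
R(X,Y)=c(X\star Y)\ ,\qquad c:\Lambda^2E\to\mathrm{End}(E)\ . \label{cur}
\end{equation}
We have obtained:

\begin{theorem}\label{conn}
A decomposition $TM=S\otimes E$ defines an octonionic structure if and only if
$E$ has a connection with torsion of the form (\ref{tor}). This connection is
unique, and its curvature has the form (\ref{cur}).
\end{theorem}

\section{Octonionic manifolds from Lie subalgebras}

Let $V=S\otimes\R^k$ and $Z=\Lambda^2\R^k$. We make $N=V\times Z$ into a group
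by
\begin{equation}
(p,z)(p',z')=\big(p+p',\,z+z'+\tfrac12\,p\star p'\big)
\end{equation}
and denote its identity by $o$. The group $G=GL(k,\R)\ltimes N$ acts on
$N=G/GL(k,\R)$ by affine maps. Its Lie algebra is
$\f g=\f{gl}(k,\R)\oplus V\oplus Z$, with
\begin{equation}
[(A,X,\alpha),(B,Y,\beta)]=
\big([A,B],\ AY-BX,\ A\beta-B\alpha+X\star Y\big)\ . \label{br}
\end{equation}
Let $\mathcal H$ be the left-invariant distribution on $N$ defined by $V$. It
is the kernel of the $Z$-valued form
\begin{equation}
\vartheta=dz-\tfrac12\,p\star dp\ .
\end{equation}
Left translation identifies each fibre of $\mathcal H$ with $V$. The group $G$
preserves $\mathcal H$ and acts on its fibres through $GL(k,\R)$, so it commutes
with the endomorphisms $\gamma_a\otimes1$.

We call a subalgebra $\f d\subset\f g$ \emph{admissible} if its projection to
$Z$ is an isomorphism. It is then the image of a map
\begin{equation}
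\iota(\alpha)=\big(c(\alpha),t(\alpha),\alpha\big)\ ,\qquad
c:Z\to\f{gl}(k,\R)\ ,\quad t:Z\to V\ . \label{iota}
\end{equation}
By (\ref{br}), the image of such a map is a subalgebra exactly when
\begin{equation}
c(\{\alpha,\beta\})=[c(\alpha),c(\beta)]\ ,\qquad
t(\{\alpha,\beta\})=c(\alpha)t(\beta)-c(\beta)t(\alpha) \label{eqs}
\end{equation}
for all $\alpha,\beta\in Z$, where
\[
\{\alpha,\beta\}=c(\alpha)\beta-c(\beta)\alpha+t(\alpha)\star t(\beta)\ .
\]

Let $\f d$ be admissible. The vector field on $N$ generated by $\iota(\alpha)$
has the value $(t(\alpha),\alpha)$ at $o$. Near $o$ the action of $\f d$ is
therefore locally free, and its orbits are complementary to $\mathcal H$. Let
$M_{\f d}$ be the local space of orbits. Define a bundle $E$ on it by taking as
sections the $\R^k$-valued functions $f$ near $o$ such that
\begin{equation}
\iota(\alpha)\cdot f=c(\alpha)f\qquad(\alpha\in Z)\ , \label{equiv}
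\end{equation}
where the dot denotes differentiation. Vector fields on $M_{\f d}$ lift
uniquely to $\f d$-invariant sections of $\mathcal H$, that is, to $V$-valued
functions satisfying (\ref{equiv}). Thus $TM_{\f d}=S\otimes E$, and
$\nabla_Xf=X\cdot f$ is a connection on $E$.

The bracket of two such lifts is $[X,Y]=X\cdot Y-Y\cdot X+X\star Y$. Put
$\alpha=X\star Y$ at $o$. The lift of the bracket taken on $M_{\f d}$ is, at
$o$, the vector
\begin{equation}
[X,Y]-\iota(\alpha)=X\cdot Y-Y\cdot X-t(\alpha)\ .
\end{equation}
Consequently, at the base point,
\begin{equation}
T(X,Y)=t(\alpha)\ ,\qquad R(X,Y)f=\iota(\alpha)\cdot f=c(\alpha)f\ .
\end{equation}
At a nearby point $n\in N$ the same calculation applies, with the admissible
subalgebra $\mathrm{Ad}(n^{-1})\f d$. So the torsion has the form (\ref{tor})
everywhere, and Theorem \ref{conn} gives:

\begin{theorem}\label{model}
For every solution $(c,t)$ of (\ref{eqs}), the space $M_{\f d}$ is an
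octonionic manifold of dimension $8k$. The curvature and torsion of its
canonical connection at the base point are given by $c$ and $t$.
\end{theorem}

We give four classes of solutions. Here $e_1,\dots,e_k$ is the standard basis
of $\R^k$.

\begin{description}
\item[(i)] Let $\R^k=E_1\oplus E_2$ and $c=0$. Let $t$ be any map from
$\Lambda^2E_1$ to $S\otimes E_2$, extended by zero on $\R^k\wedge E_2$. These
give invariant structures on two-step nilpotent groups, of the kind considered
in \cite{joy2,bdm}.

\item[(ii)] If $k=2$, then $Z$ is a line and (\ref{eqs}) imposes no condition.
So $c(e_1\wedge e_2)$ and $t(e_1\wedge e_2)$ are arbitrary.

\item[(iii)] Let $\f a$ be an associative, or more generally a left-symmetric,
algebra, so that its left multiplications satisfy $[L_a,L_b]=L_{ab-ba}$. Take
$\R^k=\f a\oplus\R e_k$, extend $L_a$ by $L_ae_k=0$, and put
\[
t=0\ ,\qquad c(e_k\wedge a)=L_a\ ,\qquad c(\Lambda^2\f a)=0\ .
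\]
Then $\{e_k\wedge a,e_k\wedge b\}=e_k\wedge(ab-ba)$ and
$\{Z,\Lambda^2\f a\}\subset\Lambda^2\f a$, so (\ref{eqs}) holds. When $\f a$ is
the algebra of $n\times n$ matrices with $n\geq2$, the subalgebra $\f d$ is not
solvable.

\item[(iv)] Let $k=3$, let $\Pi$ be the orthogonal projection onto $\R e_3$, and
let $\f d$ be spanned by $(\Pi,0,e_1\wedge e_2)$ and $Z_0=\R^3\wedge e_3$. On
the first generator $\vartheta$ takes values in $e_1\wedge e_2+Z_0$. So the
orbits are complementary to $\mathcal H$ on all of $N$. We have
$N/Z_0=N_0\times S$, where $N_0$ is the 17-dimensional Heisenberg group
generated by $S\otimes\la e_1,e_2\ra$. The first generator acts on this space
by
\[
(h,q)\mapsto\big(h\exp(\tau\,e_1\wedge e_2),\,e^\tau q\big)\ ,
\]
and $N_0$ centralizes $\f d$. Removing the set $q=0$ and dividing by a lattice
$\Lambda\subset N_0$, we obtain an octonionic structure with non-zero curvature
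on the compact manifold $(\Lambda\backslash N_0)\times S^7$. This is a twist in
the sense of \cite{joy1,swann}.
\end{description}

\section{The local classification}

Let $M$ be any octonionic manifold of dimension $8k$, and let $\mathcal F$ be the
frame bundle of $E$. On $\mathcal F$ we have the form $\omega$ of the canonical
connection and the $V$-valued solder form $\theta$. The $\f g$-valued form
$(\omega,\theta,0)$ is $GL(k,\R)$-equivariant. It therefore extends to a
principal connection $\eta$ on
\[
\mathcal G=\mathcal F\times_{GL(k,\R)}G\ .
\]
By (\ref{br}), (\ref{tor}) and (\ref{cur}), the curvature of $\eta$ is
\begin{equation}
\Omega(X,Y)=\big(R(X,Y),\,T(X,Y),\,X\star Y\big)=\iota(X\star Y)\ .
\end{equation}
Here $\iota$ is defined by (\ref{iota}), and is now an injective bundle map from
$\Lambda^2E$ to the adjoint bundle of $\mathcal G$. Let $\mathcal D$ be its
image.

We claim that $\mathcal D$ is parallel. Let $\nabla^\eta$ be the covariant
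derivative given by $\eta$ on the adjoint bundle and by $\nabla$ on $E$. The
Bianchi identity for $\eta$ is
\begin{equation}
\sum_{\rm cyclic}\Big((\nabla^\eta_{X_1}\iota)(X_2\star X_3)
+\iota\big(T(X_1,X_2)\star X_3\big)\Big)=0\ . \label{bi}
\end{equation}
Let $X_1=s\otimes e$ be any decomposable vector and let $e',e''\in E_x$. Choose
a unit vector $s'$ orthogonal to $s$, and put $X_2=s'\otimes e'$ and
$X_3=s'\otimes e''$. Then
\[
X_1\star X_2=X_1\star X_3=0\ ,\qquad X_2\star X_3=e'\wedge e''\ .
\]
So (\ref{bi}) says that $(\nabla^\eta_{X_1}\iota)(e'\wedge e'')$ lies in
$\mathcal D$. The claim follows by linearity.

Thus the values of $\Omega$ span a parallel sub-bundle. Fix a frame
$u_0\in\mathcal F$, and let $\f d\subset\f g$ be the fibre of $\mathcal D$ in
this frame. By the theorem of Ambrose and Singer \cite{kn}, $\f d$ is the
holonomy algebra of $\eta$. In particular it is a subalgebra, and it is
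admissible by (\ref{iota}).

It remains to recover $M$ from $\f d$. Suppose that $M$ is simply connected.
The holonomy bundle $\mathcal P\subset\mathcal G$ through $u_0$ is a principal
bundle for the connected Lie subgroup $D\subset G$ with Lie algebra $\f d$.
Define
\begin{equation}
\delta:\mathcal G\to N\ ,\qquad\delta(ug)=g^{-1}\cdot o
\qquad(u\in\mathcal F,\ g\in G)\ .
\end{equation}
This map is equivariant, and it is constant on $\mathcal F$.

At $u\in\mathcal F$, the $\eta$-horizontal lift of a vector $X$ is its
$\omega$-horizontal lift minus the vertical vector generated by
$\theta(X)\in V$. Hence $d\delta$ sends it to $\theta(X)\in\mathcal H_o$. The
vertical vector generated by $\iota(\alpha)$ is sent to $-(t(\alpha),\alpha)$.
Now use equivariance and the fact that $\mathcal D$ is parallel. At every point
of $\mathcal P$, the map $d\delta$ identifies the horizontal space with
$\mathcal H$, taking $I_a$ to $\gamma_a\otimes1$. It also identifies the tangent
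space of the $D$-orbit with a complement of $\mathcal H$. So
$\delta:\mathcal P\to N$ is a local diffeomorphism. Near $u_0$ it induces an
isomorphism of octonionic manifolds from $M$ to $M_{\f d}$.

Two germs which have the same $c$ and $t$ in suitable frames are therefore
isomorphic. Conversely, an isomorphism of germs preserves the canonical
connection, and hence $c$ and $t$. Together with Theorem \ref{model} this
proves:

\begin{theorem}\label{main}
The assignment $\f d\mapsto M_{\f d}$ induces a bijection from the
$GL(k,\R)$-conjugacy classes of admissible subalgebras of $\f g$, or
equivalently the $GL(k,\R)$-orbits of solutions of (\ref{eqs}), to the
isomorphism classes of germs of octonionic manifolds of dimension $8k$.

Every simply connected octonionic manifold is the base of a principal
$D$-bundle $\mathcal P$, where $D\subset G$ is connected with admissible Lie
algebra. There is an equivariant local diffeomorphism $\delta:\mathcal P\to N$,
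on whose image the orbits of $D$ are complementary to $\mathcal H$. The
octonionic structure is the one induced by $\mathcal H$.
\end{theorem}

In particular, every octonionic structure is real analytic in suitable
coordinates, and it is flat as soon as $c$ and $t$ vanish at one point. The
holonomy algebra of $\nabla$ is the projection $c(Z)$ of $\f d$, so its
dimension is at most $k(k-1)/2$. By example (iii) it need not be solvable.

\section{Complete and compact octonionic manifolds}

We first determine the homotopy type in the complete case.

\begin{theorem}\label{compl}
If the canonical connection of an octonionic manifold is geodesically complete,
then the universal cover is contractible. This applies to every compact
octonionic manifold whose canonical connection preserves a Riemannian metric.
\end{theorem}

For the proof we may take $M$ to be simply connected. Use $\delta$ to pull the
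left-invariant vector fields of $N$ back to $\mathcal P$. The homomorphism
$G\to GL(k,\R)$ assigns a frame of $E$ to each point of $\mathcal P$, and these
frames are parallel along horizontal curves. The pull-back of $X\in V$ is the
horizontal field whose components in this frame are $X$. Its integral curves are
thus horizontal lifts of geodesics, and so it is complete.

These fields generate a copy of the Lie algebra of $N$. A finite-dimensional
Lie algebra generated by complete vector fields integrates to a group action
\cite{palais}. Hence $N$ acts on $\mathcal P$ from the right. All orbits are
open, so the action is transitive. As $\delta$ intertwines this action with
right translation on $N$, it is a diffeomorphism.

It follows that $D$ acts freely on $N$. A compact group of affine maps has a
fixed point, so the maximal compact subgroup of $D$ is trivial and $D$ is
contractible. Therefore $M=\mathcal P/D$ is contractible. Finally, the geodesics
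of a metric connection have constant speed, and so on a compact manifold they
are complete.

\medskip

In the two lowest dimensions completeness is not needed. The first part of the
next result is an analogue of Boyer's classification of compact hypercomplex
four-manifolds \cite{boyer}.

\begin{theorem}\label{low}
Every octonionic manifold of dimension eight is flat. If it is compact, it is a
torus or the quotient of $\mathbb O\setminus\{0\}$ by an infinite discrete
subgroup of $\R^*$. Every compact octonionic manifold of dimension sixteen has
infinite fundamental group.
\end{theorem}

If $k=1$, then $Z=0$. So $M$ has charts in $\mathbb O$ whose transition maps are
of the form $p\mapsto\lambda p+b$ with $\lambda\in\R^*$. By Fried's theorem
\cite{fried}, a closed similarity manifold of dimension $n\geq3$ is a quotient
of $\R^n$ by isometries, or a quotient of $\R^n\setminus\{0\}$ by similarities
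fixing the origin. In the first case the group consists of translations, because
$p\mapsto-p+b$ has a fixed point. The second case gives the stated Hopf
manifolds.

Now let $k=2$, and suppose that $M$ is compact and simply connected. Let
$\xi=(A,b,e_1\wedge e_2)$ span $\f d$. Any smooth function on the open set
$\delta(\mathcal P)\subset N$ which is annihilated by $\xi$ descends to $M$, and
so it attains a maximum. We exhibit such a function which does not.

If $A$ is singular, take $\phi\in(\R^2)^*$ with $\phi\neq0$ and $\phi A=0$.
Choose a unit vector $s\in S$ orthogonal to $(1\otimes\phi)b$. The non-zero
linear function $\la s,(1\otimes\phi)p\ra$ is then annihilated by $\xi$, and it
has no local maximum.

If $A$ is invertible, we compose $\delta$ with a left translation and conjugate
$\xi$ accordingly, so that $\xi=(A,0,\mu)$ with $\mu\in Z=\R$. Put
$\tau=\mathrm{tr}A$, and let $m$ be a $2\times2$ minor of the $8\times2$ matrix
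$p$. Then $\xi\cdot m=\tau m$. If $\tau=0$, we take the function $m$, which is
harmonic and non-constant. If $\tau\neq0$, consider
\begin{equation}
\Delta=\vartheta(\xi)=\tau z+\mu-\tfrac12\,p\star Ap\ .
\end{equation}
It has no zero on $\delta(\mathcal P)$, because $\xi$ is transverse to
$\mathcal H$ there. It also satisfies $\xi\cdot\Delta=\tau\Delta$. So
$(m/\Delta)^2$ is annihilated by $\xi$. This function is not identically zero,
and its derivative with respect to $z$ is non-zero wherever $m\neq0$. Hence it
has no maximum, and the proof is complete.

\section{Homogeneous Clifford structures}

We now drop the condition (\ref{oct}) and consider arbitrary Clifford
structures.

\begin{theorem}\label{hom}
Suppose that a compact connected Lie group $K$ acts transitively on $M$ and
preserves a Clifford structure of rank at least four. Then $M$ is a torus.
\end{theorem}

It is enough to treat rank four. Write $M=K/H$, where $H$ is the stabilizer of a
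point $x$. The $I_a$ generate the algebra of complex $4\times4$ matrices on
$T_xM\otimes\C$, so $T_xM\otimes\C=\C^4\otimes F$ for a complex vector space
$F$. The group $Spin(5)=Sp(2)$ preserves a symplectic form on $\C^4$ and acts
transitively on the Lagrangian planes. The $(0,1)$-spaces of the elements of
$\mathcal Q$ are thus the spaces $L\otimes F$ with $L$ Lagrangian. In this way
$\mathcal Q$ becomes the Lagrangian Grassmannian, which is a smooth quadric in
$\C P^4$.

We also write $L$ for the tautological bundle on $\mathcal Q$. Then
$\det L=\mathcal O(-1)$ and $\C^4/L=L^*=L(1)$. The bundle $L$ is the spinor
bundle of the quadric, and it satisfies \cite{ott}
\begin{equation}
H^0(\mathcal Q,L)=0\ ,\qquad H^1(\mathcal Q,L(-1))=0\ . \label{van}
\end{equation}
We shall map $\mathcal Q$ holomorphically to a flag manifold of $K$, and then
use (\ref{van}) to show that the map is constant.

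Fix $L$. By Lemma \ref{family} it defines an invariant complex structure on $M$,
and the action of $K$ extends to a holomorphic action of $K^\C$. Let $B_L$ be
the stabilizer of $x$ in $K^\C$. Its Lie algebra $\f b_L$ is the inverse image of
$L\otimes F$ in $\f k^\C$. By the theorem of Tits \cite{tits}, the normalizer
$P_L$ of $\f b_L$ is a parabolic subgroup. The compact group $K\cap P_L$ acts
transitively on the fibre $P_L/B_L$ of the map $M\to K^\C/P_L$. So its image in
the connected complex Lie group $P_L/B_L^0$ has full dimension. This complex
group is therefore compact, and hence Abelian. In other words, as in
\cite{wang},
\begin{equation}
[\f p_L,\f p_L]\subset\f b_L\subset\f p_L\ . \label{sand}
\end{equation}

Put $\f l=\f k\cap\f p_L$. Its complexification is a Levi factor of $\f p_L$, and
(\ref{sand}) gives $[\f l,\f l]\subset\f h\subset\f l$. Thus
$[\f l,\f l]=[\f h,\f h]$, while $\f l$ has the same rank as $\f k$. It follows
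that the dimensions of $\f l$ and of $\f p_L$ do not depend on $L$.

The $\f b_L$ form a holomorphic sub-bundle of $\mathcal Q\times\f k^\C$. So do
the $\f p_L$, because they are the kernels of the maps
$\f k^\C\to\mathrm{Hom}(\f b_L,\f k^\C/\f b_L)$, which have constant rank.
Parabolic subalgebras fall into finitely many conjugacy classes, each of which
is compact. Since $\mathcal Q$ is connected, we obtain a holomorphic map
\begin{equation}
\varphi:\mathcal Q\to K^\C/P\ ,\qquad L\mapsto\f p_L\ ,
\end{equation}
for one parabolic subgroup $P$.

The space $Y=K^\C/[P,P]$ is a principal bundle over $K^\C/P$ for the algebraic
torus $P/[P,P]$. Let $\hat{\mathcal Q}\subset\C^5\setminus\{0\}$ be the cone
over $\mathcal Q$. The Picard group of $\mathcal Q$ is generated by
$\mathcal O(1)$. Hence $\varphi^*Y$ is induced from the $\C^*$-bundle
$\hat{\mathcal Q}$ by a homomorphism $\zeta:\C^*\to P/[P,P]$. This means that
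$\varphi$ lifts to a holomorphic map
\begin{equation}
\Phi:\hat{\mathcal Q}\to Y\ ,\qquad\Phi(\lambda v)=\Phi(v)\zeta(\lambda)\ .
\end{equation}

The tangent space of $\hat{\mathcal Q}$ at $v$ is $v^\perp$. These spaces form a
bundle $\mathcal T$ on $\mathcal Q$, with an exact sequence
\begin{equation}
0\to\mathcal T\to\mathcal O^{\oplus5}\to\mathcal O(1)\to0\ . \label{seq}
\end{equation}
The action of $K^\C$ identifies the tangent space of $Y$ at any point over
$\varphi(L)$ with $\f k^\C/[\f p_L,\f p_L]$, and the torus action respects this
identification. Thus $d\Phi$ is a holomorphic bundle map from $\mathcal T(1)$ to
the bundle with fibres $\f k^\C/[\f p_L,\f p_L]$. By (\ref{sand}) we can compose
it with the projection to
\[
\f k^\C/\f b_L=L(1)\otimes F\ .
\]
The result is an element of $\mathrm{Hom}(\mathcal T,L)\otimes F$. But
(\ref{seq}) gives an exact sequence
\begin{equation}
H^0(\mathcal Q,L)^{\oplus5}\to\mathrm{Hom}(\mathcal T,L)\to
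H^1(\mathcal Q,L(-1))\ ,
\end{equation}
so this element vanishes by (\ref{van}). Therefore $d\Phi$ takes its values in
$\f b_L/[\f p_L,\f p_L]$. This space is tangent to the fibres of $Y$, and so
$\varphi$ is constant.

Finally, $\mathcal Q$ contains $-I$ together with $I$, and the subalgebras which
belong to these two structures are complex conjugate. So $\f p_L$ contains
$\f b_L+\overline{\f b}_L=\f k^\C$. By (\ref{sand}) the ideal $[\f k,\f k]$ lies
in $\f h$, and hence it acts trivially on $M$. Thus $M$ is a homogeneous space
of a torus, which proves Theorem \ref{hom}.

\medskip

If a connected Lie group acts transitively on a compact simply connected
manifold, then so does a compact subgroup \cite{mont}. Hence no compact simply
connected manifold of positive dimension has a homogeneous Clifford structure
of rank four or more. The bound on the rank is sharp, because $SU(3)$ has an
invariant hypercomplex structure \cite{sstv,joy1}. The proof fails in that case
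at (\ref{van}): the quadric is then a conic, on which the second of the two
groups is non-zero.

\section{Conclusions}

The local theory of octonionic manifolds reduces to the algebraic equations
(\ref{eqs}), and each solution is realized by an explicit quotient of the group
$N$. These structures thus lie between complex structures, which have no local
moduli, and hypercomplex structures, which have infinitely many. We have also
shown that, apart from tori, homogeneous spaces of compact groups carry at most
three anticommuting invariant complex structures.

Some questions are not settled here. We do not know whether a compact simply
connected octonionic manifold exists. By Theorems \ref{compl}, \ref{low} and
\ref{hom}, an example would be geodesically incomplete, inhomogeneous and of
dimension at least $24$. The local classification uses (\ref{oct}), and it does
not cover the other Clifford structures of rank at least four. Finally, we have
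not determined which of the spaces $M_{\f d}$ carry the OKT metrics needed for a
sigma model action with eight supersymmetries.

\end{document}
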